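\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\B}{\mathbb{B}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}

\title[Points of bounded degree]{Algebraic Points of Bounded Degree\\ on Complex Ball Quotients}
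\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=\Gamma\backslash\B$, $n\ge 2$, be a ball quotient by an arithmetic lattice of the simplest type, for instance by any non-uniform arithmetic lattice. We prove that for every $d$ some finite cover $Y$ of $X$ has only finitely many points of degree at most $d$ over any finitely generated field of definition. The geometric input is that the sum map from $Y^{2d}$ to the Albanese variety of $Y$ has finite fibers, which we deduce from Ratner's theorem on unipotent flows.

We give two applications to abelian varieties of unitary signature $(n,1)$: a bound, polynomial in the conductor, for the number of those with good reduction outside a given set of primes, and an isogeny criterion which is uniform in the height and in the field of definition.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\B$, $n\ge2$, be the quotient of the complex ball by a torsion-free arithmetic lattice of the simplest type, that is, by a lattice attached to a hermitian form over a CM field (see \S\ref{sec:lattices}). This class contains all non-uniform arithmetic lattices and infinitely many commensurability classes of cocompact ones. For a variety $Y$ over a field $k$, we write
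\[
Y_{\le d}(k):=\{y\in Y(\bar k)\mid [k(y):k]\le d\}
\]
for the union of the sets $Y(F)$ over all extensions $F/k$ of degree at most $d$.

For non-compact $X$ with unipotent cusps, Memariansorkhabi \cite{Mem} bounded the number of points of $X(F)$ of height at most $B$ by $O(B^{\delta})$. The exponent $\delta$ tends to zero as the systole of $X$ grows, and it depends on the number field $F$ only through its degree. Our goal is to replace such a bound, on a suitable cover, by finiteness for all fields of a given degree at once:

\begin{introthm}[Theorem \ref{thm:finite}]\label{A}
Let $\Gamma\subset \PU(n,1)$, $n\ge 2$, be an arithmetic lattice of the simplest type and let $d\ge1$. There is a torsion-free congruence subgroup $\Gamma^*$, commensurable with $\Gamma$, with the following property. If $\Gamma'\subset\Gamma^*$ has finite index and $Y$ is a model of $\Gamma'\backslash\B$ over a finitely generated field $k\subset\C$, then $Y_{\le d}(k)$ is finite.
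\end{introthm}

Taking $\Gamma'=\Gamma\cap\Gamma^*$ gives a finite \'etale cover of $X$. No integrality condition is imposed on the points. The conclusion therefore holds for the Baily--Borel compactification of $Y$, and for the toroidal compactification away from its boundary. It says that the symmetric power $\operatorname{Sym}^dY$ has finitely many points over every finitely generated field, which is the strongest form of the Bombieri--Lang property.

Let $\Alb(Y)$ be the Albanese variety of a smooth projective compactification of $Y$, and let $a\colon Y\to\Alb(Y)$ be an Albanese map. Theorem \ref{A} rests on the following property of the \emph{sum maps}
\[
\sigma_d\colon Y^d\longrightarrow \Alb(Y),\qquad (y_1,\dots,y_d)\longmapsto a(y_1)+\dots+a(y_d).
\]

\begin{introthm}[Theorem \ref{thm:sum}]\label{B}
With $\Gamma$ and $d$ as in Theorem \ref{A}, there is a torsion-free congruence subgroup $\Gamma^*$, commensurable with $\Gamma$, such that $\sigma_d$ has finite fibers for every finite \'etale cover $Y$ of $\Gamma^*\backslash\B$.
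\end{introthm}

Our proof does not give an explicit level, and it lets the level grow at every prime. We do not know whether a lower bound on the systole is enough for Theorem \ref{A}. We also prove nothing about the arithmetic lattices defined by noncommutative division algebras.

\subsection*{Application I: counting points uniformly in the field}
The same argument bounds the number of points over number fields $F$ of arbitrary degree in terms of the discriminant $\Delta_F$, with no reference to heights:

\begin{introcor}[Corollary \ref{cor:count}]\label{C}
Let $Y$ be as in Theorem \ref{A}, with $k$ a number field. There is a constant $c$ such that $\#Y_{\le d}(F)\le (2|\Delta_F|)^{c}$ for every finite extension $F$ of $k$.
\end{introcor}

This has a consequence in which no level structure appears. Fix an imaginary quadratic field $K$ and integers $n\ge2$ and $m\ge1$. By a \emph{unitary triple} we mean an abelian variety of dimension $n+1$ with an action of $\mathcal O_K$ of signature $(n,1)$ and a compatible polarization of degree $m$ (see \S\ref{sec:av}).

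\begin{introcor}[Corollary \ref{cor:shaf}]\label{D}
Let $F\supset K$ be a number field, $S$ a finite set of primes of $F$, and $N_S$ the product of their norms. Up to isomorphism, there are at most $(2|\Delta_F|N_S)^{c}$ unitary triples over $F$ with good reduction outside $S$, where $c$ depends only on $K$, $n$, $m$ and $[F:\Q]$.
\end{introcor}

\subsection*{Application II: a uniform isogeny criterion}
Two abelian varieties over a number field are isogenous as soon as their $N$-torsion is isomorphic for a suitable $N$. In the estimates of Masser and W\"ustholz \cite{MW}, this $N$ depends on the heights of both varieties. In the spirit of the Frey--Mazur conjecture, we remove the dependence on one of them and on its field of definition:

\begin{introcor}[Corollary \ref{cor:isog}]\label{E}
Let $A_1$ be an abelian variety of dimension $n+1$ over a number field $k\supset K$, and let $d\ge 1$. There is an integer $N$ with the following property. If $[F:k]\le d$, and $A/F$ underlies a unitary triple with $A[N]\cong A_1[N]$ as $\Gal(\bar k/F)$-modules, then $A$ and $A_1$ are isogenous over $F$.
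\end{introcor}

\subsection*{Previous results and comparison}
\begin{itemize}
\item Over a \emph{fixed} number field, finiteness was known. For compact quotients of deep level it follows from Faltings' proof of the Shafarevich conjecture \cite{Fa83}, as Ullmo showed \cite{Ull}. For non-compact quotients of deep level it is due to Dimitrov and Ramakrishnan \cite{DR}; see also Eyssidieux \cite[Theorem 1.4]{Eys}. The idea of applying the Mordell--Lang theorem to $\Alb(Y)$ comes from \cite{DR}, where it is credited to Fakhruddin. These results are the case $d=1$ of Theorem \ref{A}. We know of no earlier result for $d\ge2$, compact or not. The route through the Shafarevich conjecture is closed there, because it needs a bound on the ramification of the field.

\item Eyssidieux \cite[\S4.2]{Eys} and Llosa Isenrich and Py \cite[\S3.1]{LP} used the density of the commensurator to show that the Albanese map of some cover is an immersion. Our Lemma \ref{lem:ball} is a variant of their argument. It separates points of the ball, and this does not suffice for Theorem \ref{B}. Several coordinates of a point of $Y^d$ can lie over the same point of $X$, on different sheets, and the number of such configurations grows with the cover.

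\item The passage from Theorem \ref{B} to Theorem \ref{A} follows the argument of Abramovich and Harris \cite{AH} and Frey \cite{Fr} for curves. For a curve, $\sigma_d$ has finite fibers once the gonality exceeds $d$. No such criterion holds in higher dimension, where a hyperbolic variety can have trivial Albanese variety. The analytic hyperbolicity of symmetric powers, and its expected relation with points of bounded degree, are studied in \cite{CCR} and \cite{GP}.

\item The use of Ratner's theorem to make several Hecke orbits independent goes back to Vatsal \cite{Va} and Cornut \cite{Co}, in their work on Heegner points.
\end{itemize}

\subsection*{Strategy of proof}
Suppose that $\sigma_d$ contracts a curve at every level. Two Noetherian arguments then produce a single arc in $(\B)^d$, and $d$ sheets of the infinite congruence tower, along which the sum of every holomorphic one-form vanishes. We apply this relation to the Hecke translates of one nonzero form $\omega_0$.

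A Hecke translation moves all $d$ points at once. By Ratner's theorem, however, the closure of this diagonal orbit allows points on inequivalent sheets to be moved independently. The relation therefore splits into relations among points of a single ball, and these are excluded because the translates of $\omega_0$ span a dense space of closed forms. This is Theorem \ref{thm:indep}, the main step. For it to apply to all sheets, we work with the adjoint group and choose $\omega_0$ with trivial central character.

\section{Background and notation}

\subsection{Lattices of the simplest type}\label{sec:lattices}
Let $F_0$ be a totally real number field with finite adeles $\Af$, and let $E$ be a totally imaginary quadratic extension of $F_0$. Let $V$ be a hermitian space over $E$ of dimension $n+1\ge3$, of signature $(n,1)$ at one real place of $F_0$ and definite at the others. Let $G=\PU(V)$, an absolutely simple adjoint group over $F_0$. Its group of points at the distinguished place is the connected Lie group $G_\infty=\PU(n,1)$, through which $G(F_0)$ acts on $\B$.

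A \emph{congruence subgroup} is a group $G(F_0)\cap U$ with $U\subset G(\Af)$ compact and open. A lattice in $\PU(n,1)$ is \emph{of the simplest type} if, for a suitable $V$ and a suitable identification of $G_\infty$ with $\PU(n,1)$, it is commensurable with a congruence subgroup. The non-uniform arithmetic lattices are those with $F_0=\Q$ (see \cite{ES}). We fix $V$ until the end of \S\ref{sec:points}.

For a finite place $v$, let $G_v^+\subset G(F_{0,v})$ be the subgroup generated by the one-parameter unipotent subgroups. We use two standard facts \cite{PR}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} As $\dim V\ge3$, the group $G$ is isotropic over every $F_{0,v}$ with $v$ finite. Hence $G_v^+$ is Zariski dense in $G$.
\item\label{G2} The group $G_v^+$ lies in the image of $\SU(V)(F_{0,v})$. By strong approximation, the image of $\SU(V)(\Af)$ lies in $U\cdot G(F_0)$ for every compact open $U\subset G(\Af)$.
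\end{enumerate}

\subsection{Holomorphic one-forms}
Let $\Gamma\subset G(F_0)$ be a torsion-free arithmetic subgroup. Then $Y=\Gamma\backslash\B$ is a smooth quasi-projective variety, and the maps between such quotients induced by elements of $G(F_0)$ are algebraic \cite{Bo}. We call a one-form on $\B$ \emph{$\Gamma$-regular} if it is the pull-back of a regular one-form on a smooth projective compactification of $Y$. Equivalently, it is the pull-back of an invariant form on $\Alb(Y)$. Such a form is closed.

Regular one-forms pull back to regular one-forms under rational maps of smooth projective varieties, and a pole survives pull-back by a generically finite surjective morphism. This gives two rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $\omega$ is $\Gamma$-regular, $g\in G(F_0)$, and $\Gamma'\subset g^{-1}\Gamma g$ has finite index, then $g^*\omega$ is $\Gamma'$-regular.
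\item\label{R2} If $\Gamma'\subset\Gamma$ has finite index and $\omega$ is $\Gamma'$-regular and $\Gamma$-invariant, then $\omega$ is $\Gamma$-regular.
\end{enumerate}

Nonzero regular forms were constructed by Kazhdan and Shimura using theta series. We need one with trivial central character, and we take it from Liu's description of the first cohomology. Let $Z$ be the center of $\UU(V)$. For a sufficiently small compact open subgroup $\mathcal K\subset \UU(V)(\Af)$, let $\overline{\mathrm{Sh}}_{\mathcal K}$ be the toroidal compactification of
\[
\mathrm{Sh}_{\mathcal K}=\UU(V)(F_0)\backslash \big(\B\times \UU(V)(\Af)/\mathcal K\big).
\]

\begin{theorem}[{\cite[Proposition 4.13 and Lemma D.1]{Liu}}]\label{thm:liu}
The $\UU(V)(\Af)$-module $\varinjlim_{\mathcal K}H^1(\overline{\mathrm{Sh}}_{\mathcal K},\C)$ is a direct sum of oscillator representations $\omega(\mu,\varepsilon,\chi)$. Here $(\mu,\varepsilon)$ runs over a nonempty set, $\chi$ runs over all characters of $Z(F_0)\backslash Z(\Af)$, and $\omega(\mu,\varepsilon,\chi)$ is nonzero with central character $\chi$.
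\end{theorem}

\begin{lemma}\label{lem:form}
There is a compact open subgroup $U=\prod_vU_v$ of $G(\Af)$ such that $\Gamma_1:=G(F_0)\cap U$ is torsion-free and admits a nonzero $\Gamma_1$-regular form $\omega_0$.
\end{lemma}

\begin{proof}
Take $\chi=1$ in Theorem \ref{thm:liu}. The center acts by algebraic automorphisms, so by the Hodge decomposition some $\overline{\mathrm{Sh}}_{\mathcal K}$ carries a nonzero regular one-form fixed by $Z(\Af)$. After conjugating $\mathcal K$, we may assume that its pull-back $\omega_0$ to $\B\times\{1\}$ is nonzero. Then $\omega_0$ is regular for the image of $\UU(V)(F_0)\cap\mathcal K$, and it is invariant under the larger group $\UU(V)(F_0)\cap Z(\Af)\mathcal K$.

The map $\UU(V)(\Af)\to G(\Af)$ is open, because $Z$ is a torus. Choose $U=\prod U_v$ inside the image of $\mathcal K$, small enough that $\Gamma_1$ is torsion-free. By Hilbert's Theorem 90, any $\gamma\in\Gamma_1$ is represented by a unitary similitude of $V$ defined over $F_0$. Its multiplier is a local norm from $E$ at every finite place, since $\gamma$ lifts to $\UU(V)$ there. The multiplier is positive at every real place, since a negative one would reverse the signature. By the Hasse norm theorem it is a global norm, so $\gamma$ lifts to $\UU(V)(F_0)$. The lift lies in $Z(\Af)\mathcal K$. Hence $\omega_0$ is $\Gamma_1$-invariant, and it is $\Gamma_1$-regular by \ref{R1} and \ref{R2}.
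\end{proof}

We fix $U$, $\Gamma_1$ and $\omega_0$ as in this lemma.

\subsection{Orbit closures}
We use Ratner's orbit closure theorem \cite{Ra} in the arithmetic form given by Tomanov.

\begin{theorem}[{\cite[Theorem 1]{To}}]\label{thm:ratner}
Let $H$ be a connected semisimple group over $F_0$, and let $T$ be a finite set of places containing the archimedean ones. Put $H_T=\prod_{v\in T}H(F_{0,v})$, and let $\Lambda\subset H_T$ be a $T$-arithmetic subgroup. Let $W\subset H_T$ be generated by one-parameter unipotent subgroups of the factors $H(F_{0,v})$. For every $x\in H_T$ there are a connected $F_0$-subgroup $P\subset H$ and a subgroup $P'$ of finite index in $P_T$ such that $x^{-1}Wx\subset P'$ and the closure of $Wx\Lambda$ is $xP'\Lambda$.
\end{theorem}

\subsection{The Mordell--Lang theorem}
A \emph{coset} in an abelian variety is a translate of an abelian subvariety. The following theorem is due to Faltings \cite{Fa94}, and the count to R\'emond \cite{Re}. For the statement over $\C$, see \cite[Theorem 1.1]{GGK}.

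\begin{theorem}\label{thm:ML}
Let $W$ be an irreducible closed subvariety of a complex abelian variety $A$. There is a constant $c$ such that, for every subgroup $\Sigma\subset A(\C)$ of finite rank, $W\cap\Sigma$ is covered by at most $c^{1+\rk\Sigma}$ cosets contained in $W$.
\end{theorem}

\section{One-forms on the congruence tower}

The goal of this section is Theorem \ref{thm:indep}, which says that the Hecke translates of $\omega_0$ separate finitely many tangent vectors on the infinite congruence tower.

We first extend the definition of these translates. For $g\in G(\Af)$, put
\[
\omega^g:=\begin{cases}\gamma^*\omega_0&\text{if } g=u\gamma \text{ with } u\in U,\ \gamma\in G(F_0),\\ 0&\text{if } g\notin U\cdot G(F_0).\end{cases}
\]
This is well defined because $\omega_0$ is $\Gamma_1$-invariant. For $u\in U$ and $\gamma\in G(F_0)$ we have
\begin{equation}\label{eq:rules}
\omega^{ug}=\omega^g,\qquad \omega^{g\gamma}=\gamma^*\omega^g,\qquad \omega^u=\omega_0 .
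\end{equation}

We begin with points on a single sheet of the tower.

\begin{lemma}\label{lem:ball}
Let $z_1,\dots,z_s\in\B$ be distinct and let $\xi_j\in T_{z_j}\B$. If the function
$h\mapsto\sum_j(h^*\omega_0)_{z_j}(\xi_j)$
is constant on $G_\infty$, then all $\xi_j$ are zero.
\end{lemma}

\begin{proof}
Write $\omega_0=df$ with $f\in\mathcal O(\B)$. The functional $\ell(\varphi)=\sum_jd\varphi_{z_j}(\xi_j)$ on $\mathcal O(\B)$ is continuous for locally uniform convergence. Hence
\[
\mathcal M:=\{\varphi\in\mathcal O(\B)\mid \ell(\varphi\circ h)=0\text{ for all }h\in G_\infty\}
\]
is a closed $G_\infty$-invariant subspace. It contains the constants and, by hypothesis, all the functions $f\circ h-f$. These are not all constant. Indeed, the symmetry at a point acts by $-1$ on its cotangent space, so no nonzero one-form is $G_\infty$-invariant.

By transitivity, $\mathcal M$ contains a function whose differential at $0$ is nonzero. Averaging over the rotations $z\mapsto e^{i\theta}z$ shows that $\mathcal M$ contains the homogeneous components of each of its elements. So it contains a nonzero linear form, and then all linear forms, by $\UU(n)$-invariance. Let $x_1$ be the first coordinate on $\B$. Some automorphism of the ball has first coordinate
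\[
\frac{x_1-\frac12}{1-\frac12x_1}=-\frac12+\frac34\sum_{p\ge1}2^{1-p}x_1^p,
\]
so $x_1^p\in\mathcal M$ for all $p$. Thus $\mathcal M$ contains all powers of linear forms, and these span the polynomials. Therefore $\ell$ vanishes on all polynomials. A polynomial can have arbitrary differentials at finitely many distinct points, so every $\xi_j$ is zero.
\end{proof}

Next we compare different sheets. For a nonempty finite set $S$ of finite places of $F_0$, put
\[
G_S=\prod_{v\in S}G(F_{0,v}),\qquad G_S^+=\prod_{v\in S}G_v^+,\qquad \mathcal G=G(F_0\otimes_\Q\R)\times G_S.
\]
Let $\Lambda$ be the group of $\gamma\in G(F_0)$ that lie in $U_v$ for all finite $v\notin S$. It is an $S$-arithmetic lattice in $\mathcal G$. We regard $G_\infty$ as a factor of $G(F_0\otimes_\Q\R)$, and we embed $G(F_0)$ diagonally in $G_S$.

\begin{lemma}\label{lem:join}
Let $g_1,\dots,g_r\in G_S$ satisfy $g_i^{-1}g_j\notin G(F_0)$ for $i\ne j$. Then the closure of
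\[
\big\{\big((1,gg_1)\Lambda,\dots,(1,gg_r)\Lambda\big)\mid g\in G_S^+\big\}
\]
in $(\mathcal G/\Lambda)^r$ contains $\big((h_1,g_1)\Lambda,\dots,(h_r,g_r)\Lambda\big)$ for all $h_1,\dots,h_r\in G_\infty$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:ratner} to $H=G^r$, to the diagonal copy of $G_S^+$, and to $x=((1,g_i))_i$. We obtain an $F_0$-subgroup $P\subset G^r$ such that
\begin{equation}\label{eq:P}
(g_{i,v}^{-1}\,g\,g_{i,v})_{i}\in P(F_{0,v})\qquad\text{for all } v\in S,\ g\in G_v^+ .
\end{equation}
By \ref{G1}, $P$ maps onto each factor of $G^r$.

We claim that it maps onto each pair of factors $i\ne j$. Otherwise, since $G$ is simple and adjoint, Goursat's lemma shows that its image in $G\times G$ is the graph of an $F_0$-automorphism $\alpha$ of $G$. By \eqref{eq:P} and \ref{G1}, for each $v\in S$ the automorphism $\alpha$ is conjugation by $g_{j,v}^{-1}g_{i,v}$ over $F_{0,v}$. In particular $\alpha$ is inner. As $G$ is adjoint, $\alpha$ is conjugation by a unique $\gamma\in G(F_0)$, and $g_{j,v}^{-1}g_{i,v}=\gamma$ for every $v\in S$. This contradicts the hypothesis.

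It follows that $P=G^r$. To see this, let $\mathfrak p_j$ be the kernel of the $j$-th projection on $\operatorname{Lie}P$, and fix $i$. Each ideal $\mathfrak p_j$ with $j\neq i$ maps onto the $i$-th factor $\operatorname{Lie}G$. Since $\operatorname{Lie}G$ is perfect, so does their iterated bracket, which lies in $\bigcap_{j\ne i}\mathfrak p_j$. Hence $\operatorname{Lie}P$ contains every factor.

Thus $P'$ has finite index in $\mathcal G^r$. The connected Lie group $G_\infty^r$ is generated by divisible subgroups, so it lies in $P'$. The closure $xP'\Lambda^r$ therefore contains the stated points.
\end{proof}

\begin{theorem}\label{thm:indep}
Let $(z_1,u_1),\dots,(z_s,u_s)$ be distinct elements of $\B\times U$ such that, for all $i$ and $j$, either $u_i=u_j$ or $u_i^{-1}u_j\notin G(F_0)$. Let $\xi_j\in T_{z_j}\B$, and suppose that
\begin{equation}\label{eq:rel}
\sum_{j=1}^s(\omega^{gu_j})_{z_j}(\xi_j)=0\qquad\text{for all }g\in G(F_0).
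\end{equation}
Then all $\xi_j$ are zero.
\end{theorem}

\begin{proof}
Renumber so that $u_1,\dots,u_r$ are the distinct elements among the $u_j$. For $i\le r$ and a one-form $\eta$ on $\B$, put
\[
\ell_i(\eta)=\sum_{j:\ u_j=u_i}\eta_{z_j}(\xi_j).
\]
Then \eqref{eq:rel} reads $\sum_{i\le r}\ell_i(\omega^{gu_i})=0$. By \eqref{eq:rules} this holds for all $g\in U\cdot G(F_0)$. By \ref{G2} it holds for all $g\in G_S^+$, for any $S$.

An element of $G(F_0)$ is determined by any one of its local components. So an element of $G(\Af)$ whose $S$-part lies in $G(F_0)$ for every $S$ lies in $G(F_0)$ itself. We can therefore choose $S$ such that the $S$-parts $g_1,\dots,g_r$ of $u_1,\dots,u_r$ satisfy the hypothesis of Lemma \ref{lem:join}. The part of $u_i$ away from $S$ lies in $U$ and commutes with $G_S$. Hence \eqref{eq:rules} gives
\begin{equation}\label{eq:relS}
\sum_{i=1}^r\ell_i(\omega^{gg_i})=0\qquad\text{for all }g\in G_S^+ .
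\end{equation}

For $(h,g)\in\mathcal G$, put $\Psi(h,g)=(h^{-1})^*\omega^g$, where $h$ acts on $\B$ through its component in $G_\infty$. The form $\omega^g$ is locally constant in $g$, so each $\ell_i\circ\Psi$ is continuous. Let $\lambda\in\Lambda$, with $S$-part $\lambda_S$. The part of $\lambda$ away from $S$ lies in $U$, so $\omega^{g\lambda_S}=\omega^{g\lambda}=\lambda^*\omega^g$. Hence $\Psi(h\lambda,g\lambda_S)=\Psi(h,g)$, and $\Psi$ descends to $\mathcal G/\Lambda$.

By \eqref{eq:relS}, the continuous function $(x_1,\dots,x_r)\mapsto\sum_i\ell_i(\Psi(x_i))$ on $(\mathcal G/\Lambda)^r$ vanishes on the orbit considered in Lemma \ref{lem:join}. It therefore vanishes on the closure. Since $g_i\in U$, we have $\omega^{g_i}=\omega_0$, and we obtain
\[
\sum_{i=1}^r\ell_i\big((h_i^{-1})^*\omega_0\big)=0\qquad\text{for all }h_1,\dots,h_r\in G_\infty .
\]
Varying one $h_i$ at a time shows that each function $h\mapsto\ell_i(h^*\omega_0)$ is constant. The points $z_j$ with $u_j=u_i$ are distinct, so Lemma \ref{lem:ball} finishes the proof.
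\end{proof}

\section{Finiteness of the sum map}

In this section we prove Theorem \ref{B}. Choose open normal subgroups $U=U_1\supset U_2\supset\cdots$ of $U$ which form a basis of neighborhoods of the identity. Put
\[
\Gamma_N=G(F_0)\cap U_N,\qquad Y_N=\Gamma_N\backslash\B .
\]
The inverse limit of the finite groups $\Gamma_1/\Gamma_N$ is the closure $\widehat\Gamma_1$ of $\Gamma_1$ in $U$.

A finite cover $Y'\to Y$ induces a homomorphism $\Alb(Y')\to\Alb(Y)$, which commutes with the Albanese maps up to translation. Thus each fiber of the sum map of $Y'$ maps into a fiber of the sum map of $Y$. We write $\sigma_{d,N}$ for the sum map on $Y_N^d$.

Theorem \ref{thm:indep} concerns the whole tower. The next proposition connects it with the finite levels.

\begin{proposition}\label{prop:arc}
Suppose that $\sigma_{d,N}$ has a fiber of positive dimension for every $N$. Then there are $u_1,\dots,u_d\in\widehat\Gamma_1$ and a nonconstant holomorphic map $w=(w_1,\dots,w_d)$ from the unit disc to $(\B)^d$ such that
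\begin{equation}\label{eq:arc}
\sum_{i=1}^dw_i^*\,\omega^{gu_i}=0\qquad\text{for all }g\in G(F_0).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_N\subset Y_N^d$ be the set of points at which the fiber of $\sigma_{d,N}$ has positive dimension. It is nonempty by hypothesis, and Zariski closed by semicontinuity of the fiber dimension. The finite map $Y_{N+1}^d\to Y_N^d$ sends $Z_{N+1}$ into $Z_N$. The images of the $Z_N$ in $Y_1^d$ therefore form a decreasing sequence of nonempty Zariski closed sets, and such a sequence stabilizes. Choose a point $x$ in all of them, and a lift $z=(z_1,\dots,z_d)\in(\B)^d$ of $x$.

The points of $Z_N$ above $x$ form an inverse system of nonempty finite sets. The fiber of $Y_N^d$ above $x$ is identified with $(\Gamma_1/\Gamma_N)^d$ by $(\gamma_i)_i\mapsto(\Gamma_N\gamma_iz_i)_i$. Hence there are $u_1,\dots,u_d\in\widehat\Gamma_1$ such that
\[
(\Gamma_N\gamma_{i,N}z_i)_i\in Z_N\quad\text{for all }N,\qquad\text{where }\gamma_{i,N}\in\Gamma_1\cap U_Nu_i .
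\]

Define $s_N\colon(\B)^d\to\Alb(Y_N)$ by
\[
s_N(p_1,\dots,p_d)=\sigma_{d,N}\big((\Gamma_N\gamma_{i,N}p_i)_i\big),
\]
and let $C_N=s_N^{-1}(s_N(z))$. These analytic sets satisfy $C_{N+1}\subset C_N$. Each has positive dimension at $z$, because $(\B)^d\to Y_N^d$ is a local biholomorphism. The local ring of $(\B)^d$ at $z$ is Noetherian, so the germs of the $C_N$ at $z$ stabilize, say from $N_0$ on.

Choose a nonconstant holomorphic map $w$ from the disc to $C_{N_0}$ with $w(0)=z$. For every $N$, the map $s_N\circ w$ is constant near $0$. By the identity theorem it is constant on the whole disc.

Now let $g\in G(F_0)$, and choose $N$ with $gU_Ng^{-1}\subset U$. By \ref{R1}, the form $g^*\omega_0$ is $\Gamma_N$-regular, so it comes from an invariant form on $\Alb(Y_N)$. Pulling this invariant form back by the constant map $s_N\circ w$ gives
\[
\sum_{i=1}^dw_i^*(g\gamma_{i,N})^*\omega_0=0 .
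\]
Finally, $gu_i\in gU_N\gamma_{i,N}\subset Ug\gamma_{i,N}$. Hence $(g\gamma_{i,N})^*\omega_0=\omega^{gu_i}$.
\end{proof}

\begin{theorem}\label{thm:sum}
For every $d\ge 1$ there is an $N$ with the following property. If $Y$ is a connected finite \'etale cover of $Y_N$, then $\sigma_e\colon Y^e\to\Alb(Y)$ has finite fibers for all $e\le d$.
\end{theorem}

\begin{proof}
It suffices to find $N$ such that $\sigma_{d,N}$ has finite fibers. This property passes to finite covers, and to smaller $e$ by fixing $d-e$ coordinates. Suppose that there is no such $N$, and take $u_i$ and $w_i$ as in Proposition \ref{prop:arc}.

If $\gamma=u_i^{-1}u_j$ lies in $G(F_0)$, then \eqref{eq:rules} gives
\[
w_j^*\,\omega^{gu_j}=(\gamma\circ w_j)^*\,\omega^{gu_i}.
\]
So we may replace $(w_j,u_j)$ by $(\gamma\circ w_j,u_i)$ without affecting \eqref{eq:arc}. After these replacements, either $u_i=u_j$ or $u_i^{-1}u_j\notin G(F_0)$ for all $i,j$.

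Renumber so that $(w_1,u_1),\dots,(w_s,u_s)$ are the distinct pairs, and let $m_j\ge1$ be the number of times that the $j$-th pair occurs. Then
\[
\sum_{j=1}^sm_j\,w_j^*\,\omega^{gu_j}=0\qquad\text{for all }g\in G(F_0).
\]
For $t$ outside a discrete subset of the disc, the elements $(w_j(t),u_j)$ with $j\le s$ are distinct. Theorem \ref{thm:indep}, applied with $\xi_j=m_jw_j'(t)$, gives $w_j'(t)=0$ for all $j$ and all such $t$. Hence $w$ is constant, a contradiction.
\end{proof}

\section{Points of bounded degree}\label{sec:points}

In this section we prove Theorem \ref{A} and Corollary \ref{C}. Fix $d\ge1$, and let $\Gamma^*=\Gamma_N$, where $N$ is given by Theorem \ref{thm:sum} for the integer $2d$. Let $Y=\Gamma'\backslash\B$ with $\Gamma'\subset\Gamma^*$ of finite index, and put $A=\Alb(Y)$.

\begin{proposition}\label{prop:ML}
Let $a\colon Y\to A$ be an Albanese map. There is a constant $c$ such that, for every $e\le d$ and every subgroup $\Sigma\subset A(\C)$ of finite rank,
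\[
\#\,\sigma_e^{-1}(\Sigma)\le c^{1+\rk\Sigma}.
\]
\end{proposition}

\begin{proof}
We first show that the constructible set $\sigma_e(Y^e)$ contains no dense open subset of a coset $b+A'$ of positive dimension. If it did, then $b+\beta$ and $b-\beta$ would both lie in $\sigma_e(Y^e)$ for all $\beta$ in a dense open subset of $A'$. The fiber of $\sigma_{2e}$ over $2b$ would then be infinite, contrary to Theorem \ref{thm:sum}.

Write $\sigma_e(Y^e)$ as a finite union of irreducible locally closed subvarieties $W$. A coset contained in $\overline W$ that meets $W$ meets it in a dense open subset, so it is a point. Theorem \ref{thm:ML}, applied to each $\overline W$, now bounds $\#(\sigma_e(Y^e)\cap\Sigma)$ by an expression of the required form. The fibers of the quasi-finite morphism $\sigma_e$ have bounded cardinality, and the proposition follows.
\end{proof}

\begin{theorem}\label{thm:finite}
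For every model of $Y$ over a finitely generated field $k\subset\C$, the set $Y_{\le d}(k)$ is finite.
\end{theorem}

\begin{proof}
Replacing $k$ by a finite extension only enlarges $Y_{\le d}(k)$. So we may assume that $Y(k)\neq\varnothing$, and then $A$ and an Albanese map $a$ are defined over $k$.

Let $F\subset\C$ be a finite extension of $k$. Let $y\in Y_{\le d}(F)$ have degree $e$, with conjugates $y_1,\dots,y_e$ over $F$. The point $\sigma_e(y_1,\dots,y_e)$ is Galois invariant, so it lies in $A(F)$. This group is finitely generated by the theorem of Mordell--Weil--N\'eron. Proposition \ref{prop:ML} therefore gives
\begin{equation}\label{eq:rankbound}
\#Y_{\le d}(F)\le d\cdot c^{1+\rk A(F)},
\end{equation}
where $c$ does not depend on $F$. The theorem is the case $F=k$.
\end{proof}

\begin{corollary}\label{cor:count}
For every model of $Y$ over a number field $k$ there is a constant $c$ such that $\#Y_{\le d}(F)\le(2|\Delta_F|)^c$ for all finite extensions $F/k$.
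\end{corollary}

\begin{proof}
All implied constants below are independent of $F$. Minkowski's bound gives $[F:\Q]\ll\log(2|\Delta_F|)$. Consequently $\log|\Delta_{Fk_1}|\ll\log(2|\Delta_F|)$ for any fixed number field $k_1$. We may therefore enlarge $k$, and assume that $Y(k)\ne\varnothing$ and $A[2]\subset A(k)$.

Let $T$ consist of the places of $F$ which lie above $2$, above $\infty$, or above a place of bad reduction of $A$. Descent by multiplication by $2$ gives
\[
\rk A(F)\le 2\dim A\cdot\big(\#T+\log_2h_F\big),
\]
where $h_F$ is the class number. We have $\#T\ll[F:\Q]$. Every ideal class contains an integral ideal of norm at most $|\Delta_F|^{1/2}$, so
\[
h_F\le\zeta_F(2)\,|\Delta_F|\le2^{[F:\Q]}|\Delta_F|.
\]
Hence $\rk A(F)\ll\log(2|\Delta_F|)$, and we conclude by \eqref{eq:rankbound}.
\end{proof}

\section{Abelian varieties of unitary type}\label{sec:av}

In this section we prove Corollaries \ref{D} and \ref{E}. Fix an imaginary quadratic field $K\subset\C$ and integers $n\ge2$ and $m\ge1$. A \emph{unitary triple} $(A,\iota,\lambda)$ over a field containing $K$ consists of the following data:
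\begin{enumerate}
\item an abelian variety $A$ of dimension $n+1$;
\item a homomorphism $\iota\colon\mathcal O_K\to\operatorname{End}(A)$ such that $\iota(b)$ has characteristic polynomial $(t-b)^n(t-\bar b)$ on $\operatorname{Lie}A$;
\item a polarization $\lambda$ of degree $m$ whose Rosati involution induces complex conjugation on $\mathcal O_K$.
\end{enumerate}

For $N\ge3$, let $M_N$ be the fine moduli scheme over $K$ of unitary triples together with an isomorphism $(\Z/N)^{2n+2}\to A[N]$. We impose no compatibility on this isomorphism. The scheme $M_N$ is smooth and quasi-projective, and $\GL_{2n+2}(\Z/N)$ acts on it.

By complex uniformization (see \cite{Sh} and \cite[\S3]{KR}), each connected component of $M_{N,\C}$ has the form $\Gamma_L(N)\backslash\B$. Here $L$ belongs to a finite list of hermitian $\mathcal O_K$-lattices of signature $(n,1)$, which does not depend on $N$, and $\Gamma_L(N)$ is the image in $\PU(n,1)$ of the group of isometries of $L$ that are trivial on $L/NL$.

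\begin{lemma}\label{lem:moduli}
For every $d\geq 1$ there is an $N_0\ge3$ with the following property. Let $M$ be a scheme of finite type over a number field $k\subset\C$ with $M_\C\cong M_{N_0,\C}$. Then $M_{\le d}(k)$ is finite, and there is a constant $c$ such that $\#M(F)\le(2|\Delta_F|)^c$ for all finite extensions $F/k$.
\end{lemma}

\begin{proof}
For each $L$ in the list, \S\ref{sec:points} provides a congruence subgroup $\Gamma^*$ for the space $V=L\otimes\Q$. If $N_0$ is sufficiently divisible, then $\Gamma_L(N_0)\subset\Gamma^*$ for every $L$. Enlarge $k$ so that all geometric components of $M$ are defined over it. As in the proof of Corollary \ref{cor:count}, this only changes $c$. Now apply Theorem \ref{thm:finite} and Corollary \ref{cor:count} to each component.
\end{proof}

\begin{corollary}\label{cor:shaf}
Let $F\supset K$ be a number field and $S$ a finite set of primes of $F$. The number of isomorphism classes of unitary triples over $F$ for which $A$ has good reduction outside $S$ is at most $(2|\Delta_F|N_S)^c$, where $c$ depends only on $K$, $n$, $m$ and $[F:\Q]$.
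\end{corollary}

\begin{proof}
Take $N_0$ from Lemma \ref{lem:moduli} with $d=1$, and put $R=2|\Delta_F|N_S$. All implied constants depend only on $K$, $n$, $m$ and $[F:\Q]$.

For a triple as in the statement, the field $F'=F(A[N_0])$ has bounded degree. It is unramified over $F$ away from $S$ and the primes dividing $N_0$. The standard bound on the different \cite[\S1]{Se} gives $|\Delta_{F'}|\le R^{O(1)}$. By Schmidt's theorem \cite{Sc}, the number of number fields of bounded degree and discriminant at most $D$ is polynomial in $D$. So there are at most $R^{O(1)}$ possibilities for the extension $F'/F$.

Fix $F'$. After a choice of basis of $A[N_0]$, the triple gives a point of $M_{N_0}(F')$. There are at most $R^{O(1)}$ such points by Lemma \ref{lem:moduli}. Triples which give the same point are $F'/F$-forms of one another. The automorphism group of a triple embeds in $\GL_{2n+2}(\Z/N_0)$, and $\Gal(F'/F)$ has bounded order, so the number of these forms is bounded.
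\end{proof}

\begin{corollary}\label{cor:isog}
Let $A_1$ be an abelian variety of dimension $n+1$ over a number field $k\supset K$, and let $d\ge1$. There is an integer $N$ with the following property. If $[F:k]\le d$ and $(A,\iota,\lambda)$ is a unitary triple over $F$ with $A[N]\cong A_1[N]$ as $\Gal(\bar k/F)$-modules, then $A$ and $A_1$ are isogenous over $F$.
\end{corollary}

\begin{proof}
Take $N_0$ from Lemma \ref{lem:moduli}, and let $M$ be the twist of $M_{N_0,k}$ by the Galois module $A_1[N_0]$. It parametrizes unitary triples with an isomorphism $A_1[N_0]\to A[N_0]$. By the lemma, $M_{\le d}(k)$ is finite.

For $x\in M_{\le d}(k)$, let $A_x$ be the corresponding abelian variety over $k(x)$. Let $\mathcal H_x$ be the image of $\Gal(\bar k/k(x))$ in $\GL(T_2A_x)\times\GL(T_2A_1)$, where $T_2$ denotes the $2$-adic Tate module. This is a compact $2$-adic Lie group, so it is topologically finitely generated. It therefore has only finitely many open subgroups $\mathcal H$ of index at most $d$.

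For each such $\mathcal H$, if $A_x[2^j]\cong A_1[2^j]$ as $\mathcal H$-modules for all $j$, then $T_2A_x\cong T_2A_1$ as $\mathcal H$-modules, by compactness. There are finitely many pairs $(x,\mathcal H)$. So we can choose a single $j$ such that, for every pair, an $\mathcal H$-isomorphism $A_x[2^j]\cong A_1[2^j]$ forces $T_2A_x\cong T_2A_1$ as $\mathcal H$-modules.

Put $N=2^jN_0$, and let $F$ and $A$ be as in the statement. The isomorphism on $N_0$-torsion gives a point $x\in M(F)\subset M_{\le d}(k)$ with $A\cong(A_x)_F$. The image of $\Gal(\bar k/F)$ in $\mathcal H_x$ is open of index at most $d$. The isomorphism on $2^j$-torsion then gives $T_2A\cong T_2A_1$ as $\Gal(\bar k/F)$-modules. By Faltings' isogeny theorem \cite{Fa83}, $A$ and $A_1$ are isogenous over $F$.
\end{proof}

\end{document}
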